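\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\en}{\mathbf{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Cusp closing by the maximum principle]{Cusp closing for negative K\"ahler-Einstein metrics\\by the maximum principle}
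\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Hein and Jiang proved that a Tian-Yau gravitational instanton bubbles off from the K\"ahler-Einstein metrics on a family of sextic surfaces $X_\sigma$ acquiring a cubic cone singularity. We give a short proof of their theorem by comparing the K\"ahler-Einstein potential with explicit functions of the Tian-Yau potential. The proof uses no gluing, no weighted linear theory, no obstruction theory and no prior knowledge of the limiting cusp. It improves the rate of convergence from $|{\log|\sigma|}|^{-1+\varepsilon}$ in $C^0$ to $|{\log|\sigma|}|^{-1}$ in every $C^k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the Main Theorem}

Let $P(z):=\sum_{i=1}^3(z_i^6+z_i^3)$ and let $X_\sigma\subset\mathbb{CP}^3$ be the closure of $\{P=\sigma\}\subset\C^3$. For small $\sigma\neq0$ this surface is smooth with ample canonical bundle, and we write $\omega_\sigma$ for its K\"ahler metric with ${\rm Ric}(\omega_\sigma)=-\omega_\sigma$ \cite{Aubin,Yau}. The only singular point of $X_0$ is the origin. Near the origin, and for any choice of $\sigma^{1/3}$, set
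\begin{equation}\label{eq:coords}
w_i:=z_i(1+z_i^3)^{\frac13},\qquad \zeta:=\sigma^{-\frac13}w.
\end{equation}
Since $P=\sum w_i^3$, the map $\zeta$ identifies a piece of $X_\sigma$ with a large domain in the affine cubic
\[
M:=\{\zeta_1^3+\zeta_2^3+\zeta_3^3=1\}.
\]
This cubic carries the Tian-Yau gravitational instanton $\omega_{TY}$, a complete $\ddbar$-exact Ricci-flat metric. Its normalization is fixed in Section \ref{ss:TY}. For a subset $U$ of an Einstein $4$-manifold we call
\[
\en(U):=\frac1{8\pi^2}\int_U|\Rm|^2\,d{\rm vol}
\]
the energy of $U$. It is scale invariant, and we choose the norm so that it is the integral of the Chern-Gauss-Bonnet form.

\begin{mtheorem}
The following hold as $\sigma\to0$.
\begin{itemize}
\item[$(1)$] Fix $R>0$ and $k\geq0$. The image of $X_\sigma\cap B_{|\sigma|^{1/3}R}(0)$ under $\zeta$ contains $M\cap B_{R/2}(0)$, and
\[
\left\|\,|{\log|\sigma|}|^{\frac32}\,\zeta_*\omega_\sigma-\omega_{TY}\right\|_{C^k(M\cap B_{R/2}(0),\,\omega_{TY})}\leq C_{R,k}\,|{\log|\sigma|}|^{-1}.
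\]
\item[$(2)$] Away from the origin, $\omega_\sigma$ converges locally smoothly to the unique complete K\"ahler metric $\omega_0$ on $X_0^{reg}$ with ${\rm Ric}(\omega_0)=-\omega_0$. The instanton carries all of the energy and Euler characteristic lost in this limit:
\[
\en(X_\sigma)=\chi(X_\sigma)=108,\qquad \en(X_0^{reg})=\chi(X_0^{reg})=99,\qquad \en(M)=\chi(M)=9.
\]
\item[$(3)$] There is no other bubble. Precisely, let $\sigma_j\to0$, $S_j\to\infty$ and $p_j\in X_{\sigma_j}$, and suppose that the unit balls of $S_j\omega_{\sigma_j}$ about $p_j$ converge smoothly to a non-flat $4$-manifold. Then $S_j$ is comparable to $|{\log|\sigma_j|}|^{3/2}$ and $\zeta(p_j)$ stays in a compact subset of $M$.
\end{itemize}
\end{mtheorem}

With $k=0$ and with the exponent $-1+\varepsilon$ in place of $-1$, this is the Main Theorem of Fu-Hein-Jiang \cite{FHJ}. They take the existence of $\omega_0$ \cite{Kob} and the convergence $\omega_\sigma\to\omega_0$ \cite{Song} as known. Here both facts come out of the proof. Apart from classical tools, our only inputs are the Tian-Yau metric with its asymptotics and Savin's small perturbation theorem.

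\subsection{Possible generalizations}

The main estimate, Theorem \ref{t:local}, is local. It applies to any solution of the K\"ahler-Einstein equation on a large domain in $M$ whose boundary values are bounded below. It is therefore insensitive to the presence of other singular points, which is a difficulty for the method of \cite{FHJ}. On the other hand, the charts of Lemma \ref{l:charts} use that the divisor at infinity of $M$ is flat, so cones over non-flat Calabi-Yau manifolds would need a further argument. We treat only the family $X_\sigma$.

\subsection{Outline of the proof}

The proof in \cite{FHJ} glues the instanton to the cusp of $\omega_0$ through a neck given by the Calabi ansatz. It uses the fine asymptotics of $\omega_0$ from \cite{DFS,FHJcusp}, inverts the linearized operator in weighted H\"older spaces modulo a one-dimensional obstruction, and then removes the obstruction. Li-Liu-Viaclovsky \cite{LLV} follow the same scheme to obtain Tian-Yau bubbles of Cheng-Yau metrics in all dimensions. A related gluing construction for conical metrics is due to Biquard-Guenancia \cite{BG}.

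We estimate the actual solution instead. Write $\omega_{TY}=\ddbar\psi$. At infinity $\psi$ is a multiple of $t^{3/2}$, where $t\approx3\log|\zeta|$. A fixed neighborhood of the origin in $X_\sigma$ corresponds to $\{t\leq L\}\subset M$ with $L\approx|{\log|\sigma|}|$. On this set $\omega_\sigma=\ddbar\varphi$ and $(\ddbar\varphi)^2=e^\varphi\omega_{TY}^2$. For a suitable function $H$ of one variable, the potentials
\[
\Phi_\ell=2\log\lambda+H(\lambda\psi),\qquad\lambda=\ell^{-\frac32},
\]
solve this equation up to an error $O(\lambda)$ on all of $\{t<\ell\}$, with no cutoff, and blow up at $t=\ell$. We compare $\varphi$ with them in three steps.
\begin{itemize}
\item[$\bullet$] The maximum principle traps $\varphi$ between $\Phi_{L+C}$ and $\Phi_L$, up to $O(L^{-3/2})$. Hence $\varphi-\Phi_L=O(L^{-1})$ near the hypersurface $\{t=L/2\}$.
\item[$\bullet$] This hypersurface has diameter $O(L^{-1/2})$, while Savin's theorem bounds the derivatives of $\varphi-\Phi_L$ on a local cover of unit size. By interpolation, $\varphi$ is constant on it up to $O(L^{-5/2})$. We choose $\ell=L+O(1)$ so that $\Phi_\ell$ takes this constant value. This choice replaces the obstruction theory.
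\item[$\bullet$] The barriers $\Phi_\ell\pm K\lambda^2(\psi+A)^{1/3}$ carry the bound $\varphi-\Phi_\ell=O(L^{-5/2})$ to all of $\{t\leq L/2\}$. Dividing by $\lambda\approx L^{-3/2}$ gives the rate $L^{-1}$.
\end{itemize}

Several ingredients are borrowed. Up to a change of variable, $H$ is the ``horn'' solution of the Calabi ansatz \cite{Calabi} used in \cite[Section 2.4]{FHJ}. Comparison with translated radial solutions, and the rapid decay of oscillations along collapsed directions, appear in the study of a fixed cusp \cite{DFS,FHJcusp,CS}; for the latter see also \cite{HT}. Savin's theorem was applied on local covers of collapsed regions by Y.~Li \cite{Li}. It is observed in \cite[Section 3.1]{FHJ} that this theorem and the maximum principle control the glued solution away from the bubble, but that the resulting $C^0$ bound is too weak on the bubble. The second and third steps close this gap.

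\section{Building blocks of the comparison}

Constants $C$, and the constants in $O(\cdot)$, never depend on $\sigma$, $L$, $\ell$ or the point under consideration. For a K\"ahler form $\alpha$ we write $\Delta_\alpha u=\tr_\alpha\ddbar u$ and $|\partial u|_\alpha^2=\tr_\alpha(i\partial u\wedge\overline\partial u)$.

\subsection{The family of sextics}\label{ss:family}

The critical values of $x^6+x^3$ are $0$, attained only at the critical point $x=0$, and $-\frac14$. So the origin is the only critical point of $P$ with $|P|<\frac14$. Every $X_\sigma$ meets the plane at infinity transversely along the Fermat sextic curve. Thus, outside any fixed neighborhood of the origin, the $X_\sigma$ form a smooth family for $\sigma$ near $0$, including $\sigma=0$.

Put $\rho:=2\log(1+|z|^2)$. Then $\theta:=\ddbar\rho$ is a Fubini-Study form on $\mathbb{CP}^3$. Consider the Poincar\'e residues
\[
\Omega_\sigma:={\rm Res}\,\frac{dz_1\wedge dz_2\wedge dz_3}{P-\sigma}\;\text{ on }X_\sigma,\qquad
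\Omega:={\rm Res}\,\frac{d\zeta_1\wedge d\zeta_2\wedge d\zeta_3}{\zeta_1^3+\zeta_2^3+\zeta_3^3-1}\;\text{ on }M.
\]
The divisor of $\Omega_\sigma$ is twice the curve at infinity, so $V_\sigma:=e^\rho\,\Omega_\sigma\wedge\overline\Omega_\sigma$ is a smooth positive volume form. The ratio $\theta^2/V_\sigma$ has uniform positive upper and lower bounds outside any fixed neighborhood of the origin. For $u_\sigma:=\log(\omega_\sigma^2/V_\sigma)\in C^\infty(X_\sigma)$ the Einstein condition reads
\begin{equation}\label{eq:globalMA}
\omega_\sigma=\theta+\ddbar u_\sigma,\qquad\omega_\sigma^2=e^{u_\sigma}V_\sigma.
\end{equation}
Fix $r_0<\frac12$ so that $w$ maps a neighborhood of the origin biholomorphically onto $\{|w|<2r_0\}$. In this neighborhood, \eqref{eq:coords} gives
\begin{equation}\label{eq:jac}
\Omega_\sigma=\det(\partial z/\partial w)\cdot\zeta^*\Omega.
\end{equation}

\subsection{The Tian-Yau metric}\label{ss:TY}

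The punctured cone $\cC:=\{\sum\zeta_i^3=0\}\setminus\{0\}$ is a $\C^*$-bundle over an elliptic curve $E$. Let $t:\cC\to\R$ be such that $t-3\log|\zeta|$ is a function on $E$ and $\ddbar t$ is the pullback of a flat K\"ahler form on $E$. This determines $t$ up to an additive constant. Set
\[
I:=\int_0^\infty(e^y-1)^{-\frac13}\,dy=\frac{2\pi}{\sqrt3},\qquad a:=\Big(\frac{2I}3\Big)^{\frac32},\qquad\omega_\cC:=\ddbar\big(at^{\frac32}\big)\;\text{ on }\{t>0\}.
\]
The next theorem defines the instanton. Existence is proved in \cite[Thm 4.2]{TY}, and the asymptotics in \cite[Prop 2.9]{Hein} and \cite[Section 3]{HSVZ}. For the present formulation see also \cite[Thm 2.9]{HSVZ2} and \cite[Thm 2.1]{LLV}.

\begin{theorem}\label{t:TY}
There is a function $\psi\in C^\infty(M)$ such that $\omega_{TY}=\ddbar\psi$ is a complete K\"ahler metric with $\omega_{TY}^2=\kappa\,\Omega\wedge\overline\Omega$ for a constant $\kappa>0$, and such that the following holds for a suitable additive constant in $t$. There is a diffeomorphism $\Psi$ from an end $\{t>t_0\}$ of $\cC$ onto the complement of a compact set in $M$ with $\log|\Psi(\zeta)|=\log|\zeta|+O(1)$, and there is $\delta>0$, such that for all $k\geq0$,
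\begin{equation}\label{eq:TYdecay}
|\nabla^k_{\omega_\cC}(\Psi^*J_M-J_\cC)|_{\omega_\cC}+|\nabla^k_{\omega_\cC}(\Psi^*\psi-at^{\frac32})|_{\omega_\cC}=O_k(e^{-\delta\sqrt t}).
\end{equation}
\end{theorem}

\begin{convention}
We write $\omega:=\omega_{TY}$, and we decrease $\delta$ as needed to absorb powers of $t$. With $\tilde t:=(\Psi^*\psi/a)^{2/3}$, the map $\zeta\mapsto e^{(\tilde t-t)/3}\zeta$ pulls $t$ back to $\tilde t$, and near infinity it is exponentially close to the identity with all derivatives. Composing $\Psi$ with its inverse preserves \eqref{eq:TYdecay} and makes $\Psi^*\psi=at^{3/2}$ exactly. We assume this, suppress $\Psi$, and extend $t$ continuously to $M$ by
\[
t:=(\max\{\psi,0\}/a)^{\frac23}=3\log|\zeta|+O(1).
\]
\end{convention}

For a function $F(\psi)$ we have $\ddbar F=F'\omega+F''\,i\partial\psi\wedge\overline\partial\psi$. The eigenvalues of this form with respect to $\omega$ are
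\begin{equation}\label{eq:eigen}
F'\quad\text{and}\quad F'+F''|\partial\psi|_\omega^2.
\end{equation}
In the model, $\omega_\cC=\psi_t\,\ddbar t+\psi_{tt}\,i\partial t\wedge\overline\partial t$, so $|\partial\psi|^2_{\omega_\cC}=\psi_t^2/\psi_{tt}=3\psi$. By \eqref{eq:TYdecay} it follows that
\begin{equation}\label{eq:E}
\cE:=|\partial\psi|_\omega^2-3\psi=O(e^{-\delta\sqrt t})\;\text{ on $M$, with all derivatives}.
\end{equation}
Also $\psi_t\psi_{tt}$ is constant, so for large $t$ the pushforward of the measure $\omega^2$ under $t$ is at most $C\,dt$.

We will work in charts that unwrap the level sets of $t$. Let $B$ be the closed ball of radius $\frac18$ about $0$ in $\C^2$, with coordinates $(\xi,\eta)$ and standard complex structure $J_0$. Put $\tau:=|\xi|^2+2\,{\rm Re}\,\eta$, and note that $|\tau|\leq\frac12$ on $B$.

\begin{lemma}\label{l:charts}
If $t(p)$ is large and $1\leq d\leq t(p)$, then there is a local diffeomorphism $\Pi=\Pi_{p,d}:B\to M$ with the following properties.
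\begin{itemize}
\item[$(1)$] $\Pi(0)=p$ and $t\circ\Pi=t(p)+d\cdot\tau$.
\item[$(2)$] $\|\Pi^*J_M-J_0\|_{C^k(B)}+\|\cE\circ\Pi\|_{C^k(B)}\leq C_k\,e^{-\delta\sqrt{t(p)}}$ for all $k$.
\item[$(3)$] If $d$ is large, $\Pi$ maps $\{\tau=0,\ |(\xi,\eta)|\leq Cd^{-1/2}\}$ onto the whole level set $\{t=t(p)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\ddbar t$ is flat, the pullback of $\cC$ to the universal cover of $E$ has a holomorphic section $\mathbf s$ with $t(\mathbf s(\xi))=|\xi|^2$ for a suitable linear coordinate $\xi$. Then $\pi(\xi,\eta):=e^{2\eta/3}\,\mathbf s(\xi)$ is a holomorphic covering $\C^2\to\cC$ with $t\circ\pi=\tau$. Write $p=\pi(\xi_0,\eta_0)$ and define
\[
\Pi(\xi,\eta):=\pi\big(\xi_0+\sqrt d\cdot\xi,\ \eta_0+d\cdot\eta-\sqrt d\cdot\overline\xi_0\xi\big).
\]
Item (1) is immediate. For $d=t(p)$, the form $d^{-3/2}\Pi^*\omega_\cC=a\,\ddbar(1+\tau)^{3/2}$ does not depend on $p$, so (2) follows from \eqref{eq:TYdecay} and \eqref{eq:E}. Passing to a smaller $d\geq1$ is a linear change of coordinates, which costs at most powers of $t(p)$. For (3), parametrize $\{\tau=0\}$ by $(\xi,{\rm Im}\,\eta)$. As $\xi$ runs over a disk of radius $Cd^{-1/2}$ we reach every fiber of $\cC\to E$. For fixed $\xi$, as ${\rm Im}\,\eta$ runs over an interval of length $3\pi/d$ we go once around the circle $\{t=t(p)\}$ in that fiber.
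\end{proof}

\subsection{Comparison and regularity for the Monge-Amp\`ere equation}

For a smooth strictly plurisubharmonic function $F$ on a domain in $M$, define
\[
\cM(F):=\log\frac{(\ddbar F)^2}{\omega^2}-F.
\]
A \emph{solution} is a smooth strictly plurisubharmonic function $\varphi$ with $\cM(\varphi)=0$. We have $\ddbar\varphi\leq\ddbar F$ at an interior local maximum of $\varphi-F$, and the reverse at an interior local minimum. Therefore
\begin{equation}\label{eq:MP}
\varphi-F\leq\cM(F)\;\text{ at such a maximum},\qquad\varphi-F\geq\cM(F)\;\text{ at such a minimum}.
\end{equation}

To pass from $C^0$ bounds to derivative bounds we use the following result.

\begin{theorem}[Savin \cite{Savin}]\label{t:savin}
Let $\mathcal F(N,y,z,x)$ be a function on ${\rm Sym}^2\R^m\times\R^m\times\R\times B_1$ that is nondecreasing in $N$, with $\mathcal F(0,0,0,x)=0$. Suppose that on the set $\{|N|,|y|,|z|\leq r\}$ it is uniformly elliptic and bounded in $C^2$. Then there are $c,C>0$, depending only on $m$, $r$ and these bounds, such that every viscosity solution of $\mathcal F(D^2h,Dh,h,x)=0$ on $B_1$ with $|h|\leq c$ satisfies $\|h\|_{C^{2,1/2}(B_{1/2})}\leq C$.
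\end{theorem}

Call a family of K\"ahler structures $(J,\alpha)$ on a ball in $\R^4$ \emph{uniformly smooth} if $J$ and $\alpha$ are bounded in every $C^k$ norm and the Riemannian metrics are bounded below by a fixed positive multiple of the Euclidean metric.

\begin{lemma}\label{l:reg}
Given a uniformly smooth family on $B$ and constants $A_k$, there are $\varepsilon_0>0$ and constants $C_k$ with the following property. Let $(J,\alpha)$ belong to the family, let $\mu\in[0,1]$ and $\varepsilon\leq\varepsilon_0$, and let $u,f\in C^\infty(B)$ satisfy
\begin{equation}\label{eq:localMA}
\alpha+\ddbar u>0,\qquad(\alpha+\ddbar u)^2=e^{\mu u+f}\alpha^2.
\end{equation}
If $|u|\leq\varepsilon$ and $\|f\|_{C^k(B)}\leq A_k\varepsilon$ for all $k$, then $\|u\|_{C^k(\frac14B)}\leq C_k\varepsilon$ for all $k$.
\end{lemma}

\begin{proof}
The Dirichlet problem for $\Delta_\alpha-\mu$ on $B$ is solvable with uniform Schauder estimates. So for small $\varepsilon_0$ the inverse function theorem gives a function $v$ satisfying \eqref{eq:localMA} with $\|v\|_{C^{4,1/2}(B)}\leq C\varepsilon$. Put $\alpha':=\alpha+\ddbar v$ and $h:=u-v$. Then $|h|\leq C\varepsilon$ and
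\[
{\det}_+(\alpha'+\ddbar h)-e^{\mu h}=0,
\]
where $\det_+$ is the product of the positive parts of the eigenvalues with respect to $\alpha'$. This equation satisfies the hypotheses of Theorem \ref{t:savin} uniformly. Hence $u$ is bounded in $C^{2,1/2}(\frac12B)$, and by \eqref{eq:localMA} the form $\alpha+\ddbar u$ is uniformly positive there. Differentiating \eqref{eq:localMA} and using Schauder estimates bounds $u$ in every $C^k(\frac13B)$. Finally, the logarithm of \eqref{eq:localMA} is
\[
\int_0^1\Delta_{\alpha+r\ddbar u}\,u\;dr-\mu u=f.
\]
On $\frac13B$ this is a uniformly elliptic linear equation for $u$ with coefficients bounded in every $C^k$. The interior Schauder estimates for it give the claim.
\end{proof}

\section{The approximate K\"ahler-Einstein potentials}

In this section we define the potentials $\Phi_\ell$ and show that a solution which is close to one of them in $C^0$ is close to it with all derivatives.

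\subsection{The radial profile}

Define $G:[0,1)\to[0,\infty)$ and $H:[0,a)\to[0,\infty)$ by
\begin{equation}\label{eq:G}
\int_0^{G(s)}(e^y-1)^{-\frac13}\,dy=Is,\qquad H(as^{\frac32})=G(s).
\end{equation}

\begin{lemma}\label{l:profile}
These functions have the following properties.
\begin{itemize}
\item[$(1)$] $H(x)$ extends analytically to $[-x_0,a)$ for some $x_0>0$, with $H(0)=0$, $H'(0)=1$, $H'>0$ and
\begin{equation}\label{eq:ODE}
H'(H'+3xH'')=e^H.
\end{equation}
\item[$(2)$] $G(s)+3\log(1-s)$ is bounded, and $q:=H'H''e^{-H}$ extends smoothly to $[-x_0,a]$.
\item[$(3)$] For each $k\geq1$ the function $s^{-3/2}(s(1-s))^kG^{(k)}(s)$ is bounded on $(0,1)$. For $k=1,2$ it has a positive lower bound.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:G} we have $x=(\frac23\int_0^H(e^y-1)^{-1/3}dy)^{3/2}$. Near $H=0$ the right-hand side is a convergent power series $H+O(H^2)$, so it can be inverted. Differentiating once gives $x(H')^3=e^H-1$, and differentiating again gives \eqref{eq:ODE}. This proves (1).

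In terms of $v:=e^{-G/3}$, equation \eqref{eq:G} becomes $3\int_0^v(1-y^3)^{-1/3}dy=I(1-s)$. So $v$ extends smoothly across $s=1$ with a simple zero, and $G+3\log(1-s)$ is smooth at $s=1$. By \eqref{eq:ODE},
\[
3xq=1-(H')^2e^{-H}=1-x^{-\frac23}v(1-v^3)^{\frac23},
\]
so $q$ is smooth at $x=a$. This proves (2).

Item (3) holds near $s=1$ by what was just shown. It holds near $s=0$ because $G=as^{3/2}+\cdots$ is a power series in $s^{3/2}$. In between it holds because $G'=I(e^G-1)^{1/3}$ implies $G',G''>0$.
\end{proof}

\subsection{The potentials and their error terms}

\begin{definition}
For large $\ell$ put $\lambda:=\ell^{-3/2}$ and
\[
\Phi_\ell:=2\log\lambda+H(\lambda\psi)\quad\text{on}\quad\{t<\ell\}=\{\lambda\psi<a\}\subset M.
\]
Where $t>0$ we have $\Phi_\ell=-3\log\ell+G(t/\ell)$. From now on $H$, $H'$, $H''$ and $q$ are evaluated at $x=\lambda\psi$.
\end{definition}

By \eqref{eq:eigen}, \eqref{eq:E} and \eqref{eq:ODE}, the eigenvalues of $\ddbar\Phi_\ell$ with respect to $\omega$ are
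\begin{equation}\label{eq:eigenPhi}
\lambda H'\quad\text{and}\quad\lambda(H'+3xH''+\lambda H''\cE)=\frac{\lambda e^H}{H'}(1+\lambda q\cE).
\end{equation}
Since $q$ and $\cE$ are bounded, $\Phi_\ell$ is strictly plurisubharmonic and
\begin{equation}\label{eq:error}
\cM(\Phi_\ell)=\log(1+\lambda q\cE)=O(\lambda).
\end{equation}
Next, $-\ell\,\partial_\ell\Phi_\ell=3+\frac32xH'$. The last term is $O(\lambda)$ where $t=0$. Elsewhere it equals $sG'(s)$ with $s=t/\ell$, which lies between $0$ and $C/(1-s)$. Together with Lemma \ref{l:profile}(2) this gives
\begin{equation}\label{eq:slide}
\Phi_\ell=-3\log(\ell-t)+O(1),\qquad\frac2\ell\leq-\partial_\ell\Phi_\ell\leq\frac C{\ell-t}.
\end{equation}

\begin{lemma}\label{l:neck}
There are $t_1,\varepsilon_1>0$ and constants $C_k$ with the following property. Let $t_1\leq t(p)\leq\ell-2$, and set $s:=t(p)/\ell$, $d:=\ell s(1-s)$ and $\Pi:=\Pi_{p,d}$. Let $\varphi$ be a solution near $\Pi(B)$, and put
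\[
u:=s^{-\frac32}(\varphi-\Phi_\ell)\circ\Pi,\qquad\varepsilon:=\sup\nolimits_B|u|+\ell^{-\frac32}.
\]
If $\varepsilon\leq\varepsilon_1$, then $\|u\|_{C^k(\frac14B)}\leq C_k\varepsilon$ for all $k$, and the metrics $s^{-3/2}\Pi^*\ddbar\varphi$ are uniformly smooth on $\frac14B$.
\end{lemma}

\begin{proof}
Note that $1\leq d\leq\min\{t(p),\ell-t(p)\}$. Up to an additive constant, $s^{-3/2}\Phi_\ell\circ\Pi$ equals
\[
\Gamma(\tau):=s^{-\frac32}G(\hat s),\qquad\hat s:=s+s(1-s)\tau.
\]
For $|\tau|\leq\frac12$, both $\hat s/s$ and $(1-\hat s)/(1-s)$ lie in $[\frac12,\frac32]$. By Lemma \ref{l:profile}(3), each derivative $\Gamma^{(k)}$ with $k\geq1$ is uniformly bounded, and $\Gamma',\Gamma''\geq C^{-1}$. So with respect to $J_0$ the forms
\[
\ddbar\,\Gamma(\tau)=\Gamma'\,i\partial\xi\wedge\overline{\partial\xi}+\Gamma''\,i\partial\tau\wedge\overline\partial\tau
\]
are uniformly smooth. By Lemma \ref{l:charts}(2), if $t_1$ is large then the same holds for $\Pi^*J_M$ and $\alpha:=s^{-3/2}\Pi^*\ddbar\Phi_\ell$. The function $u$ satisfies \eqref{eq:localMA} with $\mu=s^{3/2}$ and
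\[
f=-\cM(\Phi_\ell)\circ\Pi=-\log\big(1+\lambda\,q(a\hat s^{\frac32})\,\cE\circ\Pi\big).
\]
Lemmas \ref{l:charts}(2) and \ref{l:profile}(2) give $\|f\|_{C^k(B)}\leq C_k\lambda$. Now apply Lemma \ref{l:reg}.
\end{proof}

\section{Uniform estimates on large domains in the Tian-Yau space}

\subsection{Statement of the local theorem}

This section contains the core of the proof. Constants may now also depend on the number $\Lambda$ below, and $L$ is always sufficiently large.

\begin{theorem}\label{t:local}
Fix $\Lambda>0$. Let $\varphi$ be a solution on $\{t\leq L\}$ with $\varphi\geq-\Lambda$ on $\{t=L\}$, and write $\omega_\varphi:=\ddbar\varphi$.
\begin{itemize}
\item[$(1)$] For all $R>0$ and $k\geq0$, and for $L$ large depending on $R$ and $\Lambda$,
\[
\|L^{\frac32}\omega_\varphi-\omega\|_{C^k(\{t\leq R\},\,\omega)}\leq C_{R,k}L^{-1}.
\]
\item[$(2)$] There is $R_0=R_0(\Lambda)$ such that on $\{R_0\leq t\leq L-R_0\}$,
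\[
|\varphi+3\log(L-t)|\leq C,\qquad|\Rm(\omega_\varphi)|_{\omega_\varphi}\leq C(L/t)^{\frac32}.
\]
\item[$(3)$] On $\{L/2\leq t\leq L-R_0\}$ we have $|\partial\log(L-t)|_{\omega_\varphi}\leq C$, and also $|\partial h|_{\omega_\varphi}\leq C\sup|h|$ for every holomorphic function $h$ on $\{t<L\}$.
\end{itemize}
\end{theorem}

We first prove three $C^0$ estimates for $\varphi$, and then deduce the theorem in Section \ref{ss:prooflocal}.

\subsection{A rough estimate on the whole domain}

\begin{lemma}\label{l:rough}
On $\{t<L\}$ we have $|\varphi-\Phi_L|\leq C/(L-t)$.
\end{lemma}

\begin{proof}
The difference $\varphi-\Phi_L$ tends to $-\infty$ as $t\to L$, so it has an interior maximum. By \eqref{eq:MP} and \eqref{eq:error}, $\varphi\leq\Phi_L+CL^{-3/2}$. By \eqref{eq:slide} there is $n=n(\Lambda)>0$ with $\Phi_{L+n}\leq-\Lambda\leq\varphi$ on $\{t=L\}$. Then \eqref{eq:MP}, \eqref{eq:error} and \eqref{eq:slide} give
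\[
\varphi\geq\Phi_{L+n}-CL^{-\frac32}\geq\Phi_L-\frac{Cn}{L-t}-CL^{-\frac32}.\qedhere
\]
\end{proof}

\subsection{Matching on the middle level set}

\begin{lemma}\label{l:match}
There is $\ell$ with $|\ell-L|\leq C$ such that $|\varphi-\Phi_\ell|\leq CL^{-5/2}$ on $N:=\{t=L/2\}$.
\end{lemma}

\begin{proof}
Fix $p\in N$ and let $m:=\max_N|\varphi-\varphi(p)|$. The chart $\Pi=\Pi_{p,L/4}$ has image in $\{t\leq5L/8\}$. By Lemma \ref{l:rough}, Lemma \ref{l:neck} applies to $\Phi_L$ at $p$ with $\varepsilon\leq C/L$. Thus
\[
\|(\varphi-\Phi_L)\circ\Pi\|_{C^3(\frac14B)}\leq CL^{-1}.
\]
Use $(\xi,{\rm Im}\,\eta)$ as coordinates on $\{\tau=0\}$, and let $D\subset\{\tau=0\}\cap\frac14B$ be a fixed coordinate ball about $0$. Put $v:=(\varphi\circ\Pi-\varphi(p))|_D$. Then $v(0)=0$ and $|v|\leq m$. Since $\Phi_L$ is constant on $N$, we also have $\|v\|_{C^3(D)}\leq CL^{-1}$. By Lemma \ref{l:charts}(3), $|v|$ takes the value $m$ within distance $CL^{-1/2}$ of $0$. The mean value theorem and the standard interpolation inequality on $D$ now give
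\[
m\leq CL^{-\frac12}\|\nabla v\|_{C^0(D)}\leq CL^{-\frac12}\|v\|_{C^0(D)}^{\frac23}\|v\|_{C^3(D)}^{\frac13}\leq CL^{-\frac56}m^{\frac23}.
\]
Hence $m\leq CL^{-5/2}$.

We have $|\varphi(p)-\Phi_L(p)|\leq C/L$, and \eqref{eq:slide} gives $\partial_\ell\Phi_\ell(p)\leq-1/L$ for $L/2<\ell<2L$. So $\Phi_\ell(p)=\varphi(p)$ for some $\ell$ with $|\ell-L|\leq C$. As $\Phi_\ell$ is constant on $N$, we get $|\varphi-\Phi_\ell|\leq m$ there.
\end{proof}

We fix this $\ell$ for the rest of the section. Then $\lambda=L^{-3/2}(1+O(L^{-1}))$.

\subsection{Barriers on the inner half}

\begin{proposition}\label{p:fine}
On $\{t\leq L/2\}$ we have $|\varphi-\Phi_\ell|\leq CL^{-5/2}$.
\end{proposition}

\begin{proof}
Choose $A$ with $\psi+A\geq1$ and $3A-\cE\geq1$ on $M$, and set $g:=(\psi+A)^{1/3}$. With primes on $g$ denoting derivatives in $\psi$,
\[
\Delta_\omega g=2g'+(3\psi+\cE)g''=\tfrac29(3A-\cE)g^{-5}\geq\tfrac29g^{-5}.
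\]
Since $\cE$ decays faster than any power of $g$, we can fix $K>0$ such that
\begin{equation}\label{eq:K}
K\Delta_\omega g\geq(\sup|q|)\,|\cE|\quad\text{on }M.
\end{equation}

Consider $F_\pm:=\Phi_\ell\pm K\lambda^2g$ on $\{t\leq L/2\}$. By \eqref{eq:eigen} and \eqref{eq:eigenPhi}, the eigenvalues of $\ddbar F_\pm$ are
\[
\lambda H'\Big(1\pm\frac{K\lambda g'}{H'}\Big)\quad\text{and}\quad\frac{\lambda e^H}{H'}\Big(1+\lambda q\cE\pm K\lambda H'e^{-H}(\Delta_\omega g-g')\Big).
\]
On this domain $x=\lambda\psi$ stays in a fixed compact subinterval of $[-x_0,a)$, and $|x|\leq C\lambda g^3$. Hence $1/H'$ and $H'e^{-H}$ are bounded and equal to $1+O(\lambda g^3)$. Moreover $g'$ and $\Delta_\omega g$ are $O(g^{-2})$. So both brackets are $1+O(\lambda)$, and $F_\pm$ are strictly plurisubharmonic. When we add the logarithms of the brackets, the terms $\pm K\lambda g'$ cancel up to $O(\lambda^2g)$, and we find
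\[
\cM(F_\pm)=\lambda(q\cE\pm K\Delta_\omega g)+O(\lambda^2g).
\]
On our domain $g\leq CL^{1/2}$, so $\lambda^2g\leq CL^{-5/2}$. With \eqref{eq:K} we conclude that
\[
\cM(F_+)\geq-CL^{-\frac52},\qquad\cM(F_-)\leq CL^{-\frac52},\qquad|F_\pm-\Phi_\ell|\leq CL^{-\frac52}.
\]
The minimum of $\varphi-F_+$ is therefore at least $-CL^{-5/2}$. This follows from \eqref{eq:MP} if it is attained in the interior, and from Lemma \ref{l:match} if it is attained on $N$. In the same way the maximum of $\varphi-F_-$ is at most $CL^{-5/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}\label{ss:prooflocal}

For item (1), put $u:=\lambda^{-1}(\varphi-2\log\lambda)-\psi$. Then
\[
\lambda^{-1}\omega_\varphi=\omega+\ddbar u,\qquad(\omega+\ddbar u)^2=e^{\lambda u+\lambda\psi}\omega^2.
\]
By Proposition \ref{p:fine} and $H(x)=x+O(x^2)$, on $\{t\leq R+1\}$ we have
\[
|u|\leq\lambda^{-1}|\varphi-\Phi_\ell|+|\lambda^{-1}H(\lambda\psi)-\psi|\leq C_RL^{-1}.
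\]
Apply Lemma \ref{l:reg} in finitely many fixed coordinate balls, with $\alpha=\omega$, $\mu=\lambda$ and $f=\lambda\psi$. It gives $\|u\|_{C^k(\{t\leq R\})}\leq C_{R,k}L^{-1}$ for all $k$. Since $L^{3/2}\lambda=1+O(L^{-1})$, this proves (1).

The first estimate in (2) follows from Lemma \ref{l:rough} and \eqref{eq:slide}. Now let $R_0\leq t(p)\leq L-R_0$, and let $s,d,\Pi,\varepsilon$ be as in Lemma \ref{l:neck}. If $R_0$ is large compared with $|\ell-L|$, then $\Pi(B)\subset\{t\leq L-R_0/4\}$. There are two cases.
\begin{itemize}
\item[$\bullet$] If $t(p)\leq L/3$, then $\Pi(B)\subset\{t\leq L/2\}$ and $s^{-3/2}\leq CL^{3/2}$. Proposition \ref{p:fine} gives $\varepsilon\leq C/L$.
\item[$\bullet$] If $t(p)\geq L/3$, then $s^{-3/2}\leq C$. Lemma \ref{l:rough} and \eqref{eq:slide} give $\varepsilon\leq C/R_0$.
\end{itemize}
Here $C$ does not depend on $R_0$. So for large $R_0$ Lemma \ref{l:neck} applies, and $s^{-3/2}\Pi^*\omega_\varphi$ is uniformly smooth on $\frac14B$. Hence $|\Rm(\omega_\varphi)|(p)\leq Cs^{-3/2}$, which completes (2).

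If $t(p)\geq L/2$, then $\Pi^*\omega_\varphi$ itself is uniformly smooth on $\frac14B$. Lemma \ref{l:charts}(1) gives $|\partial t|_{\omega_\varphi}(p)\leq Cd\leq C(L-t(p))$. The function $h\circ\Pi$ is harmonic for $\Pi^*\omega_\varphi$, so its gradient at $0$ is at most $C\sup|h|$. This proves (3).\hfill$\Box$

\section{Global estimates and proof of the Main Theorem}

We return to $X_\sigma$ and identify $X_\sigma\cap\{|w|<2r_0\}$ with a domain in $M$ by means of $\zeta$. Set $L:=|{\log|\sigma|}|-C_0$, where $C_0$ is fixed so that $\{t\leq L\}\subset\{|w|<r_0\}$. Then
\begin{equation}\label{eq:tw}
L-t=-3\log|w|+O(1).
\end{equation}
On $\{t\leq L\}$ define $\varphi:=\log(\omega_\sigma^2/\omega^2)$. Since $\omega$ is Ricci-flat, $\ddbar\varphi=\omega_\sigma$, so $\varphi$ is a solution. By \eqref{eq:globalMA} and \eqref{eq:jac},
\begin{equation}\label{eq:b}
\varphi=u_\sigma+b,\qquad b:=\rho+\log|\det(\partial z/\partial w)|^2-\log\kappa=O(1).
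\end{equation}

\subsection{A lower bound for the potential}

To apply Theorem \ref{t:local} we need a lower bound for $u_\sigma$ away from the origin. Such bounds are known in great generality \cite{Song,DGG}, but here a direct argument is short.

\begin{lemma}\label{l:lower}
Outside any fixed neighborhood of the origin, $u_\sigma$ is bounded below uniformly as $\sigma\to0$.
\end{lemma}

\begin{proof}
Let $\beta\geq0$ be a cutoff function supported in $\{|w|<2r_0\}$ and equal to $1$ on $\{|w|\leq r_0\}$. Fix $\gamma>0$ so small that $v_1:=\gamma\beta\log|w|^2\leq0$ satisfies $\theta+\ddbar v_1\geq\frac12\theta$ on $\mathbb{CP}^3$ minus the origin. On $\{t\leq L\}$ put $v_2:=\Phi_{L+1}-b-c$ for a constant $c>0$. By \eqref{eq:tw} and \eqref{eq:slide}, on this set
\[
v_1=-\tfrac23\gamma(L-t)+O(1),\qquad v_2=-3\log(L+1-t)-c+O(1).
\]
So we can fix first $c$ and then $R$, independently of $\sigma$, such that $v_2<v_1$ on $\{t=L\}$ and $v_2>v_1$ on $\{t\leq L-R\}$. Let $v:=\max\{v_1,v_2\}$ on $\{t\leq L\}$ and $v:=v_1$ on the rest of $X_\sigma$. Then $v$ is continuous. Let $p$ be a minimum point of $u_\sigma-v$.

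If $v(p)=v_1(p)$, then $p\notin\{t\leq L-R\}$, so $p$ lies outside a fixed neighborhood of the origin. Also $p$ minimizes $u_\sigma-v_1$, so $\omega_\sigma\geq\frac12\theta$ at $p$. By \eqref{eq:globalMA}, $(u_\sigma-v)(p)\geq u_\sigma(p)\geq-C$.

Otherwise $t(p)<L$, and $p$ is a local minimum of $u_\sigma-v_2=\varphi-\Phi_{L+1}+c$. Then \eqref{eq:MP} and \eqref{eq:error} give $(u_\sigma-v)(p)\geq-C$.

In both cases $u_\sigma\geq v-C\geq v_1-C$ on all of $X_\sigma$.
\end{proof}

By \eqref{eq:tw} and \eqref{eq:b}, Theorem \ref{t:local} now applies to $\varphi$ with $\Lambda$ independent of $\sigma$.

\subsection{Convergence away from the singularity}

For fixed $R\geq R_0$ put $W_R:=X_\sigma\setminus\{t<L-R\}$. By \eqref{eq:tw}, for large $R$,
\begin{equation}\label{eq:WR}
X_\sigma\setminus\{|w|<Ce^{-R/3}\}\subset W_R\subset X_\sigma\setminus\{|w|<C^{-1}e^{-R/3}\}.
\end{equation}

\begin{proposition}\label{p:outer}
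Away from the origin, $\omega_\sigma$ converges locally smoothly to the unique complete K\"ahler metric $\omega_0$ on $X_0^{reg}$ with ${\rm Ric}(\omega_0)=-\omega_0$.
\end{proposition}

\begin{proof}
On $\partial W_R$ we have $u_\sigma\leq C$ by Theorem \ref{t:local}(2). At an interior maximum of $u_\sigma$ we have $e^{u_\sigma}V_\sigma\leq\theta^2$. With Lemma \ref{l:lower} this gives $|u_\sigma|\leq C_R$ on $W_R$.

Let $T:=\tr_{\omega_\sigma}\theta$. Theorem \ref{t:local}(3), applied to $w_1,w_2,w_3$, bounds $T$ on $\partial W_R$. The Chern-Lu inequality \cite{Lu} for the inclusion $(X_\sigma,\omega_\sigma)\to(\mathbb{CP}^3,\theta)$ states that $\Delta_{\omega_\sigma}\log T\geq-1-c_0T$, where $c_0$ depends only on the curvature of $(\mathbb{CP}^3,\theta)$. Since $\Delta_{\omega_\sigma}u_\sigma=2-T$,
\[
\Delta_{\omega_\sigma}\big(\log T-(c_0+1)u_\sigma\big)\geq T-2c_0-3.
\]
By the maximum principle $T\leq C_R$ on $W_R$, and then $C_R^{-1}\theta\leq\omega_\sigma\leq C_R\theta$ by \eqref{eq:globalMA}. As $R$ is arbitrary, the interior Evans-Krylov and Schauder estimates bound all derivatives of $u_\sigma$ outside any fixed neighborhood of the origin. So every sequence $\sigma_j\to0$ has a subsequence along which $\omega_\sigma$ converges locally smoothly to a K\"ahler metric $\omega_0$ on $X_0^{reg}$ with ${\rm Ric}(\omega_0)=-\omega_0$.

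Fix a small $r_1>0$ and let $0<r<r_1$. By Theorem \ref{t:local}(3) and \eqref{eq:tw}, once $\sigma$ is small, every path in $X_\sigma$ from $\{|w|=r_1\}$ to $\{|w|=r\}$ has length at least $C^{-1}\log|{\log r}|-C$. This bound passes to the limit, so $\omega_0$ is complete. By Yau's Schwarz lemma, a complex manifold carries at most one complete K\"ahler metric with Ricci curvature $-1$ \cite{YauSchwarz,CY}. Hence the limit does not depend on the subsequence.
\end{proof}

\subsection{Proof of the Main Theorem}

\emph{Item} (1). Since $w=z+O(|z|^4)$, the image of $X_\sigma\cap B_{|\sigma|^{1/3}R}(0)$ contains $M\cap B_{R/2}(0)$ for small $\sigma$. The estimate follows from Theorem \ref{t:local}(1), because $|{\log|\sigma|}|^{3/2}=L^{3/2}(1+O(L^{-1}))$.\medskip

\noindent\emph{Item} (2). The convergence is Proposition \ref{p:outer}. A smooth surface of degree $n$ in $\mathbb{CP}^3$ has Euler characteristic $n(n^2-4n+6)$. Thus $\chi(X_\sigma)=108$. Also $\chi(M)=9$, because $M$ is a smooth cubic surface minus an elliptic curve. For small $\sigma$, the closed $3$-manifold $X_\sigma\cap\{|w|=r_0\}$ cuts $X_\sigma$ into two pieces. The inner piece is a deformation retract of $M$. By Ehresmann's theorem the outer piece is diffeomorphic to $X_0\setminus\{|w|<r_0\}$, which is a deformation retract of $X_0^{reg}$. So $\chi(X_0^{reg})=108-9=99$.

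The Chern-Gauss-Bonnet theorem gives $\en(X_\sigma)=108$. We also apply it to $(\{t\leq R\},\omega)$ for large $R$. In the charts $\Pi_{p,R}$ with $t(p)=R$, the metric $R^{-3/2}\omega$ is uniformly smooth and the boundary is $\{\tau=0\}$. So along the boundary the curvature is $O(R^{-3/2})$ and the second fundamental form ${\rm II}$ is $O(R^{-3/4})$. From the formula for $\omega_\cC$, the boundary has volume $O(R^{1/4})$. The boundary integrand is bounded by $C(|\Rm||{\rm II}|+|{\rm II}|^3)$, so the boundary term is $O(R^{-2})$. Letting $R\to\infty$ gives $\en(M)=9$.

For $R\geq R_0$, split $X_\sigma$ into the cap $\{t\leq R\}$, the neck $\{R\leq t\leq L-R\}$ and $W_R$. Since $\omega_\sigma^2=e^\varphi\omega^2$, Theorem \ref{t:local}(2) bounds the energy of the neck:
\begin{equation}\label{eq:neckenergy}
\en(\{R\leq t\leq L-R\})\leq C\int_R^{L-R}\frac{L^3\,dt}{t^3(L-t)^3}=C\int_R^{L-R}\Big(\frac1t+\frac1{L-t}\Big)^3dt\leq CR^{-2}.
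\end{equation}
Now let first $\sigma\to0$ and then $R\to\infty$. The energy of the cap tends to $\en(M)$ by Theorem \ref{t:local}(1). The energy of $W_R$ tends to $\en(X_0^{reg})$ by Proposition \ref{p:outer} and \eqref{eq:WR}. Hence $108=9+\en(X_0^{reg})$.\medskip

\noindent\emph{Item} (3). Write $L_j$ for the value of $L$ at $\sigma_j$, and measure curvature and volume with $\omega_{\sigma_j}$. By hypothesis there are concentric balls $B_j$, of a fixed $S_j\omega_{\sigma_j}$-radius less than $1$, and a number $e_0>0$ such that for large $j$,
\[
\en(B_j)\geq e_0,\qquad\sup\nolimits_{B_j}|\Rm|\leq CS_j,\qquad{\rm vol}(B_j)\leq CS_j^{-2}.
\]
Fix $R$ so that the right-hand side of \eqref{eq:neckenergy} is less than $e_0/2$. On $W_R$ the curvature is bounded, so $\en(B_j\cap W_R)\to0$. Therefore $\en(B_j\cap\{t\leq R\})\geq e_0/3$ for large $j$. By Theorem \ref{t:local}(1), the cap has curvature at most $CL_j^{3/2}$ and volume at most $CL_j^{-3}$. Combining the curvature bound for either set with the volume bound for the other, we get
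\[
e_0/3\leq C\min\{L_j^3S_j^{-2},\,S_j^2L_j^{-3}\}.
\]
So $S_j$ is comparable to $L_j^{3/2}$. Since $B_j$ meets the cap, $p_j$ lies at bounded distance from $\{t\leq R\}$ in the metric $L_j^{3/2}\omega_{\sigma_j}$. These metrics converge locally smoothly to the complete metric $\omega$, so $\zeta(p_j)$ stays in a compact subset of $M$.\hfill$\Box$

\end{document}
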